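\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Instantaneously Geometric Modular Flows]
{Instantaneously Geometric Modular Flows \\ of the Free Dirac Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ncol}{\mathcal{N}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\Ho}{\mathsf{H}^\circ}
\newcommand{\So}{\mathsf{D}^\circ}
\newcommand{\zs}{\slashed{z}}
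\newcommand{\ps}{\slashed{p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Jensen, Sorce and Speranza conjectured that the energy-momentum tensor, integrated over a spatial region against a vector field which looks like a boost at the edge, is the modular Hamiltonian of some state.
This question is decided for the algebra of the free Dirac field of any mass in a smooth bounded region of a time slice of Minkowski space, in every dimension.
In two space-time dimensions the state always exists. In three dimensions it exists precisely if the vector field is normal to the slice.
In four dimensions the conjecture is false: a suitable vector field exists if and only if the region is bounded by round spheres.
In higher dimensions only the conformal vector field of a ball remains, and from six dimensions on the mass must vanish.
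Whenever the state fails to exist, the flow does not even act on the local von Neumann algebra.
The states are constructed by carrying the imaginary-time kernel of the Rindler wedge over to regions without symmetries.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Every faithful normal state on the algebra of a space-time region is a thermal state for its own \emph{modular flow}.
For the vacuum in a Rindler wedge this flow consists of Lorentz boosts~\cite{BW}, and for massless fields in a double cone it consists of conformal transformations~\cite{HL, hislop}.
In both cases, the generator is an integral of the energy-momentum tensor,
\begin{equation} \label{Hxi}
\int_\Omega T_{\mu \nu}\, \xi^\mu\, d\Sigma^\nu \:,
\end{equation}
over the base~$\Omega$ of the region. In general, the modular Hamiltonian of the vacuum is not of this form. For massive fields on an interval this is seen in the perturbative results~\cite{CFM}, the numerical results~\cite{BCM} and the recent computation~\cite{AF}.

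One can reverse the question, prescribing the generator and asking for the state.
Jensen, Sorce and Speranza~\cite{JSS} conjectured that, if~$\xi$ is future directed in the region and agrees with a boost to first order at the \emph{edge}~$\partial \Omega$, then~\eqref{Hxi} is proportional to the modular Hamiltonian of some state.
The vector field need not be a symmetry, and the flow is required to be geometric only at the instant at which~\eqref{Hxi} is evaluated.
This \emph{geometric modular flow conjecture} is the hypothesis under which~\cite{JSS} extends the identification of generalized entropy with von Neumann entropy from the static patch of de Sitter space~\cite{CLPW} to general subregions.

Several related questions have been answered. Sorce~\cite{sorce} showed that a modular flow which is geometric for \emph{all} times must be a conformal symmetry. In two-dimensional conformal field theory, states with a prescribed geometric flow were constructed in~\cite{CCCM}. Satishchandran and Sorce~\cite{SS} obtained uniqueness results for modular flows of scalar fields which act locally on a \emph{null} boundary.
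We are not aware of an earlier result which decides the conjecture on a spacelike slice for a massive field in a bounded region, or for regions of general shape in more than two dimensions.

In the present paper we give a complete answer for the free Dirac field in a bounded region of a time slice of Minkowski space (see Theorem~\ref{thmmain}).
The answer depends on the dimension. In two space-time dimensions the state exists for every such vector field and every mass. In three dimensions it exists for every region and every vector field normal to the slice, and for no other vector field.
In four dimensions there is an additional obstruction on the edge, namely the trace-free Hessian of the lapse function. As a consequence, the conjecture fails \emph{for every choice of}~$\xi$ unless all components of~$\partial \Omega$ are round spheres (see Corollary~\ref{corfour}). In five dimensions one needs a ball with its conformal vector field, and from six dimensions on one also needs a massless field.
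In all the negative cases, the flow generated by~\eqref{Hxi} is not a group of automorphisms of the local von Neumann algebra. Hence the conjecture cannot be saved by changing the temperature or by allowing weights in place of states.

Our method takes the Rindler wedge as a model; compare the analysis of the fermionic signature operator in Rindler space-time by Finster, Murro and R\"oken~\cite{FMR}. There, a Fourier transformation in the rapidity reduces the restriction of Dirac waves to the wedge to an explicit $2 \times 2$-matrix, whose entries are functions of the Rindler Hamiltonian. We insert the generator~\eqref{Hxi} into these functions and show that, in the positive cases, the result still describes the vacuum up to Hilbert-Schmidt operators (see Proposition~\ref{prpHS}).
For this comparison we rewrite the Rindler kernel in imaginary time in a form which involves only the lapse function and its gradient, and we compute the resulting error exactly.
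The use of imaginary time for thermal states at a horizon is familiar from~\cite{sanders, gerard}, and for the massless field in a ball our kernel reflects the conformal map to hyperbolic space in~\cite{CHM}.
The obstructions in the interior of~$\Omega$ are in the spirit of the results of Helfer~\cite{helfer} and of Torre and Varadarajan~\cite{TV} on non-implementable evolutions of scalar fields. The obstruction which decides the four-dimensional case is of a different kind, being concentrated on the edge.

We point out that we consider a matter field on a fixed background, without the gravitons included in~\cite{JSS}. Moreover, we prescribe the flow only on the algebra of~$\Omega$, whereas~\cite{JSS} also prescribes it on the complement. Our negative results therefore apply to the two-sided statement as well, but our positive results concern only the one-sided statement.

\section{Preliminaries} \label{secprelim}
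We work on the slice~$\{x^0=0\} \simeq \R^d$ of $(d+1)$-dimensional Minkowski space, where~$d \geq 1$.
Let~$\alpha_1, \ldots, \alpha_d, \gamma$ be anti-commuting Hermitian $N \times N$-matrices with square one. For~$v \in \R^d$ we write~$\slashed{v} = \alpha \cdot v = \sum_j v_j \alpha_j$. The \emph{Dirac Hamiltonian} of mass~$m \geq 0$ and the projection onto its positive spectral subspace are
\[ D = -i \slashed{\partial} + m \gamma \qquad \text{and} \qquad P = \chi_{(0,\infty)}(D) \:, \]
both acting on~$L^2(\R^d, \C^N)$.
Let~$\Omega \subset \R^d$ be open, bounded and connected with smooth boundary. We denote multiplication by its characteristic function by~$\chi$ and set
\[ \chi' = 1 - \chi\:, \qquad \H = L^2(\Omega, \C^N)\:, \qquad C = \chi P \chi : \H \rightarrow \H \:. \]
Scalar products are anti-linear in the first argument, and~$\|.\|_2$ is the Hilbert-Schmidt norm. The symbols~$\lesssim$ and~$O(.)$ involve constants which depend only on the fixed data (the region, the vector field and the mass), and~$\asymp$ means that~$\lesssim$ holds in both directions.

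\begin{Def} \label{defboost}
Let~$\beta \in C^\infty(\overline{\Omega}, \R)$ and~$X \in C^\infty(\overline{\Omega}, \R^d)$.
The vector field~$\xi = \beta\, \partial_0 + X$ with lapse~$\beta$ and shift~$X$ is \textbf{boost-like} if~$|X|<\beta$ in~$\Omega$ and
\[ \beta = 0\:, \quad |\nabla \beta| = 1\:, \quad X = 0\:, \quad \nabla X = 0 \qquad \text{on~$\partial \Omega$}\:. \]
\end{Def} \noindent
Thus~$\xi$ is timelike in~$\Omega$ and has surface gravity one on the edge. Note that~$\beta \asymp \dist(., \partial \Omega)$. We extend~$\beta$ and~$X$ smoothly to~$\R^d$, so that Taylor's formula applies to any two points of~$\Omega$. We decompose the Hessian of the lapse as
\[ \He := \nabla^2 \beta = \lambda\, 1 + \Ho \qquad \text{with} \qquad \lambda = \frac{\Delta \beta}{d} \:. \]

For the symmetric energy-momentum tensor, the one-particle operator corresponding to~\eqref{Hxi} is
\begin{equation} \label{Kdef}
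K = \frac{1}{2} \big( \beta D + D \beta \big) - i \Big( X \cdot \nabla + \frac{1}{2} \Div X + \Sigma \Big) \:, \qquad
\Sigma := \frac{1}{8} \sum_{i,j} \partial_i X_j\, [\alpha_i, \alpha_j] \:.
\end{equation}
The equation~$i \partial_t u = K u$ is a symmetric hyperbolic system with propagation speed at most~$\beta + |X| \lesssim \dist(., \partial \Omega)$. Hence solutions with initial data in~$C^\infty_0(\Omega, \C^N)$ remain in this space for all times, and~$K$ is essentially self-adjoint on it~\cite{chernoff}. The closure is again denoted by~$K$. Its domain consists of all~$u \in \H$ for which the distribution~$Ku$ lies in~$\H$; in particular, it contains~$C^1(\overline{\Omega}, \C^N)$.

Let~$\A$ be the CAR algebra over~$\H$. It is generated by elements~$\Psi(f)$, anti-linear in~$f$, with~$\{\Psi(f), \Psi(f')^*\} = \la f, f' \ra$ and~$\{\Psi(f), \Psi(f')\}=0$.
For an operator~$0 \leq A \leq 1$ we let~$\omega_A$ be the gauge-invariant quasi-free state with~$\omega_A(\Psi(f) \Psi(f')^*) = \la f, A f' \ra$.
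The restriction of the vacuum to~$\Omega$ is~$\omega_C$. Denoting its GNS representation by~$\pi$, the \emph{local von Neumann algebra} is~$\M = \pi(\A)''$.
By the Reeh-Schlieder property, this is the algebra generated by the fields in~$\Omega$ on the vacuum Fock space, and its normal states are represented by vectors in this Fock space.
The flow generated by~\eqref{Hxi} is the group of automorphisms~$\vartheta_t(\Psi(f)) = \Psi(e^{itK} f)$ of~$\A$.

\begin{Def} \label{defmodular}
A boost-like vector field is \textbf{implementable} if every~$\vartheta_t$ extends to an automorphism of~$\M$. It is \textbf{modular} if there is a faithful normal state on~$\M$ whose modular group extends~$t \mapsto \vartheta_{-2 \pi t}$.
\end{Def} \noindent
In these terms, the conjecture asserts that boost-like vector fields are modular. We shall compare the above notions with the following explicit condition.

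\begin{Def} \label{deftame}
A boost-like vector field is \textbf{tame} if one of the following holds:
\begin{itemize}
\item[(a)] $d=1$.
\item[(b)] $d=2$ and~$X=0$.
\item[(c)] $d=3$, $X=0$ and~$\Ho=0$ on~$\partial \Omega$.
\item[(d)] $d=4$, $X=0$, and~$\Omega$ is a ball with center~$x_c$, radius~$r_0$ and lapse
\begin{equation} \label{confl}
\beta(x) = \frac{r_0^2 - |x-x_c|^2}{2 r_0} \:.
\end{equation}
\item[(e)] $d \geq 5$, $m=0$, and~$X$, $\Omega$, $\beta$ are as in~\textup{(d)}.
\end{itemize}
\end{Def}

We will use three results from the literature.
\begin{itemize}
\item[(F1)] Every~$\omega_A$ is a factor state. Two such states~$\omega_A$ and~$\omega_{A'}$ are quasi-equivalent if and only if both~$\sqrt{A} - \sqrt{A'}$ and~$\sqrt{1-A} - \sqrt{1-A'}$ are Hilbert-Schmidt~\cite[Theorem~5.1]{PS}.
\item[(F2)] The group~$\vartheta_t$ has a unique KMS state at inverse temperature~$2 \pi$, namely~$\omega_F$ with
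\[ F := \big( 1+e^{-2 \pi K} \big)^{-1} \:. \]
It extends to a faithful normal state on the von Neumann algebra of its GNS representation, with modular group~$\vartheta_{-2 \pi t}$ (see~\cite[Sections~5.2.4 and~5.3.1]{BR}).
\item[(F3)] Bounded operators~$Y$, $Y'$ between Hilbert spaces satisfy the inequality $\|\, |Y| - |Y'|\, \|_2 \leq \sqrt{2}\, \|Y-Y'\|_2$ (see~\cite{AY}).
\end{itemize}

We finally recall the kernel of~$P$. Set~$n=(d+1)/2$, and let~$g(\sigma)$ be the standard fundamental solution of~$-\Delta + m^2$ on~$\R^{d+1}$, written as a function of the squared distance~$\sigma$. Then
\begin{equation} \label{gode}
4 \sigma g'' + 4 n g' = m^2 g \qquad \text{and} \qquad \lim_{\sigma \searrow 0} \sigma^n g'(\sigma) = -\frac{c_d}{2} \:, \quad c_d := \frac{1}{|S^d|} \:.
\end{equation}
We only need~$g$ if~$d \geq 2$ or~$m=0$. In these cases, on bounded intervals,
\begin{equation} \label{gest}
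m\,|g| \lesssim m\,\sigma^{1-n} \:, \qquad |g'| \lesssim \sigma^{-n} \:, \qquad |g''| \lesssim \sigma^{-n-1} \:, \qquad
\big| (\sigma^n g')' \big| \lesssim m \:,
\end{equation}
where the last bound follows from~$(\sigma^n g')' = m^2 \sigma^{n-1} g/4$. For~$(\zeta, z) \in \R \times \R^d$ we set
\begin{equation} \label{Edef}
E(\zeta, z) = -2 g'\big(\zeta^2+|z|^2 \big)\, (\zeta + i \zs) + m\, g\big(\zeta^2+|z|^2 \big)\, \gamma \:.
\end{equation}
This is~$-\partial_\zeta + D$ applied to the fundamental solution. A Fourier transformation in~$z$ shows that, for~$\zeta>0$,
\begin{equation} \label{Ekernel}
E(\zeta, x-y) \text{ is the kernel of } e^{-\zeta D} P \:, \qquad -E(-\zeta, x-y) \text{ is that of } e^{\zeta D} (1-P) \:.
\end{equation}
In particular, away from the diagonal~$P$ has the kernel~$E_0(x-y) := E(0,x-y)$. For large~$|z|$ we have~$|E_0(z)| \lesssim |z|^{-d}$.

\section{From the Rindler Wedge to a Bounded Region} \label{secrindler}
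We first compare our ansatz with the Rindler wedge; the proofs do not depend on this comparison.
In~\cite[Sections~8--10]{FMR}, Dirac solutions in two dimensions are decomposed according to the sign of the frequency and the variable~$\ell$ conjugate to the rapidity. The projection onto the solutions localized in the Rindler wedge then becomes the matrix
\begin{equation} \label{Lhat}
\hat{L}(\ell) = \begin{pmatrix} \dfrac{1}{1 + e^{-2\pi \ell}} & -\dfrac{i}{2 \cosh(\pi \ell)} \\[1em]
\dfrac{i}{2 \cosh(\pi \ell)} & \dfrac{1}{1 + e^{2\pi \ell}} \end{pmatrix} \:,
\end{equation}
and~$\ell$ is, up to a sign, the spectral parameter of the Rindler Hamiltonian. Interchanging the roles of the two projections, the same functions describe the blocks of~$P$ with respect to the wedge and its complement. Up to phases, they are the values at~$\tau=0$, $\pi$ and~$2 \pi$ of the family
\begin{equation} \label{Gammadef}
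\Gamma(\tau) := \frac{e^{-\tau K}}{1+e^{-2 \pi K}} \:, \qquad 0 \leq \tau \leq 2 \pi \:.
\end{equation}
For the half space with~$\beta = x_1$, the parameter~$\tau$ is an imaginary rapidity, and~$\Gamma(\tau)$ has the kernel
\begin{equation} \label{rindlerkernel}
e^{i \alpha_1 \tau/2}\: E\big( x_1 \sin \tau,\; x_1 \cos \tau - y_1,\; x_\perp - y_\perp \big) \:.
\end{equation}
The operators~\eqref{Gammadef} make sense for every boost-like vector field. In order to approximate them, we express~\eqref{rindlerkernel} in terms of~$\beta$ and~$\nabla \beta$ and use the resulting formula in the region~$\Omega$.

From now until the end of Section~\ref{secreflect} we assume that
\begin{equation} \label{standing}
\text{$\xi$ is tame, \quad $X=0$, \quad and \quad $m=0$ in the case~$d=1$}\:.
\end{equation}
For~$x,y \in \Omega$ and~$0<\tau<2 \pi$ we use the abbreviations
\begin{gather*}
a = \beta(x)\:, \qquad b = \beta(y)\:, \qquad p = \nabla \beta(x)\:, \qquad z = x-y\:, \qquad s = \sin \frac{\tau}{2}\:, \qquad c = \cos \frac{\tau}{2} \:, \\
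\sigma = |z|^2 + 4 a b s^2 \:, \qquad S = c + i s \ps \:, \qquad \overline{S} = c - i s \ps \:, \qquad Z = i S \zs + 2 a s \:.
\end{gather*}
The functions~$\lambda$, $\He$ and~$\Ho$ are evaluated at~$x$. We let~$R(\tau)$ be the integral operator on~$\Omega$ with kernel
\begin{equation} \label{Rdef}
R(\tau; x,y) = -2 g'(\sigma)\, Z + m\, g(\sigma)\, S \gamma \:.
\end{equation}
For~$\beta = x_1$ this agrees with~\eqref{rindlerkernel}. Since~$|a-b| \lesssim |z|$, we have
\begin{equation} \label{sigmadiff}
\big| \sigma - |z|^2 - 4 a^2 s^2 \big| \lesssim s \cdot a s\, |z| \:.
\end{equation}
Together with~$\sigma \geq |z|^2$ and Young's inequality, this gives
\begin{equation} \label{rhodef}
\sigma \asymp \varrho^2 \qquad \text{with} \qquad \varrho := |z| + a s \:.
\end{equation}
By symmetry, also~$\sigma \asymp (|z|+bs)^2$.

\begin{Lemma} \label{lemmabv}
For every~$f \in C^\infty_0(\Omega, \C^N)$, the function~$(R(\tau) f)(x)$ is smooth on $(0, 2\pi) \times \overline{\Omega}$. Moreover, with convergence in~$\H$,
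\[ \lim_{\tau \searrow 0} R(\tau) f = C f \qquad \text{and} \qquad \lim_{\tau \nearrow 2 \pi} R(\tau) f = (1-C) f \:. \]
\end{Lemma}
\begin{proof} Smoothness holds because~$\sigma \gtrsim b^2 s^2$, and~$b$ is bounded below on the support of~$f$.
As~$\tau$ tends to~$0$ or~$2 \pi$, we have~$S = \pm 1 + O(s)$, respectively. By~\eqref{sigmadiff}, $\sigma = (|z|^2 + (2as)^2)(1+O(s))$. Using~\eqref{gest}, it follows that
\[ \big| R(\tau; x,y) \mp E(\pm 2 a s, z) \big| \lesssim s\, \varrho^{-d} \:. \]
The integral of the right side over~$y \in \Omega$ is~$O(s\,(1+|\log(as)|))$, which tends to zero in~$L^2(\Omega, dx)$.
By~\eqref{Ekernel}, the kernels~$\pm E(\pm 2as, z)$ applied to~$f$ give~$(e^{-\zeta D} P f)(x)$ and~$(e^{\zeta D} (1-P) f)(x)$, evaluated at~$\zeta = 2as$. Since the Fourier transform of~$f$ is integrable, these functions converge uniformly to~$Pf$ and~$(1-P)f$.
\end{proof}

\section{The Error Term as a Hilbert-Schmidt Operator} \label{secerror}
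The family~\eqref{Gammadef} satisfies the equation~$(\partial_\tau + K)\, \Gamma = 0$. We now compute to which extent this equation is violated by~$R$. We set
\begin{gather*}
\mu = |p|^2 - 1 \:, \qquad q = b - a + p \cdot z \:, \qquad \kappa = \mu + 2 a\, \Delta \beta \:, \qquad \nu = q + b s^2 \mu \:, \\
e_1 = \mu - 2 \lambda a \:, \qquad e_2 = q - \frac{\lambda}{2}\, |z|^2 \:.
\end{gather*}

\begin{Lemma} \label{lemmaerror}
The kernel~$\E(\tau; x,y) := (\partial_\tau + K_x)\, R(\tau; x,y)$ is given by
\begin{equation} \label{Eerr}
\E = -i s \Big( g' e_1 + 8 a\, g'' \big(e_2 + b s^2 e_1 \big) + m^2 \lambda a\, g \Big) \zs
+ \frac{m s}{2} \big( g \kappa + 8 a\, g' \nu \big)\, \gamma \:,
\end{equation}
where~$g$ and its derivatives are evaluated at~$\sigma$.
\end{Lemma}
\begin{proof} We write~$\partial_\tau + K = L + m a \gamma$ with~$L = \partial_\tau - i a \slashed{\partial} - \frac{i}{2} \ps$.
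For a scalar function~$G$ and a matrix-valued function~$Y$,
\[ L \big( G(\sigma)\, Y \big) = G\, LY + G'\, \Lambda Y \qquad \text{with} \qquad
\Lambda := \partial_\tau \sigma - i a\, \slashed{\partial} \sigma = 2 a \big( 2 b s \overline{S} - i \zs \big) \:. \]
The anti-commutation relations imply that
\begin{gather*}
\slashed{\partial} \ps = \Delta \beta \:, \qquad \sum\nolimits_j \alpha_j S \alpha_j = d\, c + i s\, (2-d)\, \ps \:, \\
\overline{S} S = 1 + s^2 \mu \:, \qquad \zs S = \overline{S} \zs + 2 i s\; p \cdot z \:, \qquad \gamma S = \overline{S} \gamma \:.
\end{gather*}
Using these relations, we obtain
\begin{align*}
LS &= \Big(\! -\frac{s}{2} + \frac{ic}{2}\, \ps \Big) + a s\, \Delta \beta + \Big( \!-\frac{ic}{2}\, \ps + \frac{s}{2}\, |p|^2 \Big) = \frac{s}{2}\, \kappa \\
LZ &= i\, (LS)\, \zs + a \sum\nolimits_j \alpha_j S \alpha_j + \big( a c - 3 i a s\, \ps \big) = \frac{is}{2}\, \kappa\, \zs + 2 n a\, \overline{S} \\
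\Lambda Z &= 2a \Big( 2 i b s\, (1+s^2 \mu)\, \zs + 4 a b s^2\, \overline{S} + \zs S \zs - 2 i a s\, \zs \Big) = 2a \big( \sigma \overline{S} + 2 i s \nu\, \zs \big) \\
\Lambda S \gamma &= 2a \Big( 2 b s\, (1+s^2 \mu) - i \overline{S} \zs + 2 s\; p \cdot z \Big) \gamma = 2 a\, \gamma Z + 4 a s \nu\, \gamma \:,
\end{align*}
where in the last step we used that~$\gamma Z = (-i \overline{S} \zs + 2as)\, \gamma$. Therefore,
\begin{align*}
\E &= -2 g'\, LZ - 2 g''\, \Lambda Z + m g\, (LS)\, \gamma + m g' \big( \Lambda S \gamma - 2 a\, \gamma Z \big) + m^2 a g\, \overline{S} \\
&= a \big( m^2 g - 4 n g' - 4 \sigma g'' \big) \overline{S} - i s \big( g' \kappa + 8 a\, g'' \nu \big) \zs + \frac{ms}{2} \big( g \kappa + 8 a\, g' \nu \big) \gamma \:.
\end{align*}
The first summand vanishes by~\eqref{gode}. In the second summand we substitute
\[ \kappa = e_1 + 4 n \lambda a \qquad \text{and} \qquad \nu = e_2 + b s^2 e_1 + \frac{\lambda}{2}\, \sigma \]
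and apply~\eqref{gode} once more.
\end{proof}

The functions~$e_1$ and~$e_2$ measure the deviation of~$\xi$ from a conformal Killing field. Setting
\[ \varepsilon = 1 \quad \text{if~$d \leq 2$}\:, \qquad \varepsilon = a + |z| \quad \text{if~$d=3$}\:, \qquad \varepsilon = 0 \quad \text{if~$d \geq 4$}\:, \]
we claim that
\begin{equation} \label{eest}
|\Ho| \lesssim \varepsilon \:, \qquad |e_1| \lesssim a\, \varepsilon \:, \qquad |e_2| \lesssim |z|^2\, \varepsilon \:.
\end{equation}
Indeed, $e_1$ vanishes on~$\partial \Omega$, and
\[ \nabla e_1 = 2\, \Ho p - 2 a\, \nabla \lambda \:, \qquad e_2 = \frac{1}{2}\: z \cdot \Ho z + O\big(|z|^3 \big) \:. \]
This proves~\eqref{eest} for~$d \leq 2$. If~$d=3$, both~$\Ho$ and~$\nabla e_1$ vanish on~$\partial \Omega$, which again gives~\eqref{eest}. For the lapse~\eqref{confl}, all three quantities vanish identically.

\begin{Lemma} \label{lemmaHS}
The error term satisfies the pointwise bound
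\begin{equation} \label{pointwise}
|\E(\tau; x,y)| \lesssim a s\, \big( \varepsilon\, \varrho^{-d} + m\, \varrho^{1-d} \big) \:.
\end{equation}
Every kernel satisfying this bound has Hilbert-Schmidt norm~$O(s^{-1/2})$. In particular,
$\int_0^{2 \pi} \|\E(\tau)\|_2\, d\tau < \infty$.
\end{Lemma}
\begin{proof} We insert~\eqref{gest}, \eqref{rhodef} and~\eqref{eest} into~\eqref{Eerr}, using that~$|z|^2$ and~$abs^2$ are at most~$\sigma$, and that~$|\kappa| \lesssim a$ and~$|\nu| \lesssim \sigma$. This gives~\eqref{pointwise}. For~$2k>d$ we have
\begin{equation} \label{rhoint}
\int_\Omega \varrho^{-2k}\, dy \lesssim (as)^{d-2k} \:.
\end{equation}
Hence the $y$-integral of the square of the right side of~\eqref{pointwise} is bounded by a constant times
\[ \begin{array}{ll}
(as)^2\, (as)^{-d} \lesssim 1 & \text{if~$d \leq 2$} \\[0.3em]
(as)^2 \big( a^2\, (as)^{-3} + (as)^{-1} \big) \lesssim s^{-1} \qquad & \text{if~$d=3$} \\[0.3em]
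(as)^2\, (as)^{-2} = 1 & \text{if~$d=4$}\:.
\end{array} \]
If~$d \geq 5$, the right side of~\eqref{pointwise} is zero. Integrating over~$x \in \Omega$ concludes the proof.
\end{proof}

\section{Reflection at the Edge} \label{secreflect}
In the wedge, a rotation by the angle~$\pi$ maps the region to its complement. This is the origin of the off-diagonal entries in~\eqref{Lhat}. In our setting, the corresponding statement holds up to a Hilbert-Schmidt operator. We set~$\H' = L^2(\R^d \setminus \Omega, \C^N)$.

\begin{Lemma} \label{lemmareflect}
There is an isometry~$W : \H' \rightarrow \H \oplus \H'$ such that the operator
\[ W \chi' P \chi - \begin{pmatrix} R(\pi) \\ 0 \end{pmatrix} \::\: \H \rightarrow \H \oplus \H' \]
is Hilbert-Schmidt. If~$d=1$, this isometry commutes with~$\alpha_1$.
\end{Lemma}
\begin{proof} Near~$\partial \Omega$ we consider the mapping
\[ x \mapsto x' := x - \frac{2 a}{|p|^2}\: p \:. \]
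Its derivative is
\[ \frac{\partial x'}{\partial x} = \Big( 1 - \frac{2\, p\, p^T}{|p|^2} \Big) \Big( 1 - \frac{2 a\, \He}{|p|^2} \Big)
= \Big( 1 - \frac{2\, p\, p^T}{|p|^2} \Big)\: \frac{1 + e_1 - 2 a\, \Ho}{|p|^2} \:. \]
The mapping fixes every point of~$\partial \Omega$, and its derivative there is the reflection in the tangent plane. Thus it maps a sufficiently thin inner collar~$\Ncol$ of~$\partial \Omega$ diffeomorphically onto an outer collar~$\Ncol'$. By~\eqref{eest}, the absolute value of its Jacobian is
\begin{equation} \label{Jac}
J = |p|^{-2d}\, \big( 1 + O(a \varepsilon) \big) \:.
\end{equation}
For~$\psi \in \H'$ we define
\[ (U \psi)(x) = \frac{i \ps}{|p|}\, \sqrt{J}\; \psi(x') \quad \text{for~$x \in \Ncol$}\:, \qquad (U \psi)(x) = 0 \quad \text{for~$x \in \Omega \setminus \Ncol$}\:. \]
Then~$W \psi := (U \psi,\, (1-\chi_{\Ncol'})\, \psi)$ is an isometry, which commutes with~$\alpha_1$ if~$d=1$.

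The second component of~$W \chi' P \chi$ has the kernel~$E_0(x-y)$ with~$|x-y|$ bounded away from zero. It is therefore Hilbert-Schmidt. For~$x \in \Omega \setminus \Ncol$, the kernel of~$R(\pi)$ is bounded by~\eqref{rhodef}. It remains to compare the kernels of~$R(\pi)$ and~$U \chi' P \chi$ for~$x \in \Ncol$ and~$y \in \Omega$.

We set~$\tau=\pi$, so that~$s=1$ and~$S = i \ps$. With~$z' = x'-y$ and~$\sigma' = |z'|^2$, we have~$Z = 2a - \ps \zs = i \ps\; i \zs'$. Hence the two kernels are
\begin{align*}
R(\pi; x,y) &= i \ps\, \big( -2 g'(\sigma)\, i \zs' + m\, g(\sigma)\, \gamma \big) \\
(U \chi' P \chi)(x,y) &= i \ps\, \big( -2 g'(\sigma')\, i \zs' + m\, g(\sigma')\, \gamma \big)\; |p|^{-1} \sqrt{J} \:.
\end{align*}
Moreover, using that~$a - p \cdot z = b-q$,
\begin{equation} \label{sigmaprime}
|p|^2\, \sigma' = |p|^2 |z|^2 + 4 a\, (b-q) = \sigma + e_1\, |z|^2 - 4 a\, e_2 = \sigma\, \big( 1 + O(a \varepsilon) \big) \:.
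\end{equation}
Since~$|p| = 1 + O(a)$, it follows that~$\sigma' = \sigma\, (1+O(a))$, and we may choose the collar so thin that~$\sigma' \asymp \sigma$. Combining~\eqref{Jac} and~\eqref{sigmaprime} gives
\[ |p|^{-1} \sqrt{J}\; (\sigma')^{-n} = \sigma^{-n}\, \big( 1 + O(a \varepsilon) \big) \:. \]
By~\eqref{gest}, the function~$\sigma^n g'(\sigma)$ changes by~$O(m a \sigma)$ if~$\sigma$ is replaced by~$\sigma'$, and
\[ m\, \big| \,|p|^{-1} \sqrt{J}\: g(\sigma') - g(\sigma) \big| \lesssim m\, a\, \sigma^{1-n} \:. \]
As~$|z'| \lesssim \varrho$, the difference of the two kernels is~$O( a\, (\varepsilon \varrho^{-d} + m \varrho^{1-d}))$. This is the bound~\eqref{pointwise} with~$s=1$, so that Lemma~\ref{lemmaHS} applies.
\end{proof}

\section{Construction of the States} \label{secstates}
We now drop the assumption~\eqref{standing}. The next proposition states that the first column of the matrix~\eqref{Lhat}, with~$\ell$ replaced by~$K$, describes the vacuum up to Hilbert-Schmidt operators.

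\begin{Prp} \label{prpHS}
If~$\xi$ is tame, there is an isometry~$W : \H' \rightarrow \H \oplus \H'$ such that the operators
\begin{equation} \label{twoHS}
\chi P \chi - \frac{1}{1+e^{-2 \pi K}} \qquad \text{and} \qquad W \chi' P \chi - \begin{pmatrix} (2 \cosh (\pi K))^{-1} \\ 0 \end{pmatrix}
\end{equation}
are Hilbert-Schmidt.
\end{Prp}
\begin{proof} Assume first that~\eqref{standing} holds, which is automatic if~$d \geq 2$. For a test function~$f \in C^\infty_0(\Omega, \C^N)$ we set~$u(\tau) = R(\tau) f$. By Lemma~\ref{lemmabv}, the function~$u$ extends continuously to~$[0, 2\pi]$ with values in~$\H$. On the open interval it is continuously differentiable and takes values in the domain of~$K$, and
\[ (\partial_\tau + K)\, u = \E(\tau) f \:, \qquad u(0) + u(2 \pi) = f \:. \]
After applying the spectral projection of~$K$ for a bounded interval, this is a linear ordinary differential equation with a bounded generator. Solving it by variation of constants and removing the projection, we obtain for all~$\tau \in [0, 2\pi]$
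\begin{equation} \label{duhamel}
u(\tau) = \Gamma(\tau) f + \int_0^\tau \Gamma(\tau - \tau')\, \E(\tau') f\, d\tau' - \int_\tau^{2 \pi} \Gamma(2 \pi + \tau - \tau')\, \E(\tau') f\, d\tau' \:.
\end{equation}
Since~$0 \leq \Gamma \leq 1$, Lemma~\ref{lemmaHS} shows that the two integrals define Hilbert-Schmidt operators. Choosing~$\tau=0$ and~$\tau=\pi$, we conclude that~$C - \Gamma(0)$ and~$R(\pi) - \Gamma(\pi)$ are Hilbert-Schmidt. Lemma~\ref{lemmareflect} now gives the claim.

It remains to consider the case~$d=1$ with general~$X$ and~$m$. Let~$\Pi_\pm = (1 \pm \alpha_1)/2$. The functions~$\beta_\pm = \beta \pm X$ are lapses of boost-like vector fields without shift, and~$\beta_\pm \asymp \beta$. We denote the objects constructed from~$\beta_\pm$ for mass zero by~$K_\pm$, $R_\pm$, $\E_\pm$ and~$W_\pm$, and the massless projection by~$P^0$. All these operators commute with~$\Pi_\pm$, and
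\[ K = \Pi_+ K_+ + \Pi_- K_- + m \beta \gamma \:. \]
Thus~$R := \Pi_+ R_+ + \Pi_- R_-$ has the boundary values~$\chi P^0 \chi$ and~$1 - \chi P^0 \chi$, and
\[ (\partial_\tau + K)\, R = \Pi_+ \E_+ + \Pi_- \E_- + m \beta \gamma\, R \:. \]
The last kernel is~$O(a\, \varrho^{-1})$. By~\eqref{rhoint}, its Hilbert-Schmidt norm is~$O(s^{-1/2})$. Hence~\eqref{duhamel} applies as before and gives the claim with~$P$ replaced by~$P^0$, where~$W = \Pi_+ W_+ + \Pi_- W_-$. Finally, $P-P^0$ is a Fourier multiplier which is bounded and decays like~$|k|^{-1}$. It is therefore square integrable, so that~$(P-P^0) \chi$ is Hilbert-Schmidt.
\end{proof}

\begin{Thm} \label{thmpositive}
Every tame vector field is modular. The corresponding state is unique; it is the normal extension of~$\omega_F$.
\end{Thm}
\begin{proof} We consider the operators from~$\H$ to~$\H \oplus \H \oplus \H'$ given by
\[ Y = \big( C,\; W \chi' P \chi \big) \qquad \text{and} \qquad Y' = \big( F,\; \Gamma(\pi),\; 0 \big) \:. \]
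Since~$\chi P \chi' P \chi = C - C^2$ and~$\Gamma(\pi)^2 = F - F^2$, we have~$|Y| = \sqrt{C}$ and~$|Y'| = \sqrt{F}$. By Proposition~\ref{prpHS} and~(F3), the operator~$\sqrt{C} - \sqrt{F}$ is Hilbert-Schmidt. Replacing the first components of~$Y$ and~$Y'$ by~$1-C$ and~$1-F$, the same argument applies to~$\sqrt{1-C} - \sqrt{1-F}$.

By~(F1), the states~$\omega_C$ and~$\omega_F$ are quasi-equivalent. Thus the identity of~$\A$ extends to an isomorphism from~$\M$ to the von Neumann algebra of~$\omega_F$. Existence now follows from~(F2). Conversely, any state as in Definition~\ref{defmodular} restricts to a KMS state on~$\A$, and by~(F2) this restriction is~$\omega_F$.
\end{proof}

\section{The Commutator with the Vacuum Covariance} \label{seccomm}
We turn to the converse. In this section and the next, $d \geq 2$ and~$\xi$ is an arbitrary boost-like vector field.
If~$u, v \in C^\infty_0(\Omega, \C^N)$ have disjoint supports, integration by parts gives
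\begin{equation} \label{Bdef}
\la K u, C v \ra - \la u, C K v \ra = \iint \big\la u(x),\, B(x,y)\, v(y) \big\ra_{\C^N}\, dx\, dy
\end{equation}
with a kernel~$B$ which is smooth away from the diagonal. We need its leading singularity.
Let~$\So$ be the trace-free part of the symmetrized derivative~$\frac{1}{2} (\partial_i X_j + \partial_j X_i)$.

\begin{Lemma} \label{lemmacomm}
The following expansions hold as~$z = x-y \rightarrow 0$, uniformly in~$x,y \in \Omega$.
\begin{itemize}
\item[(i)] $B(x,y) = B_0(x,z) + o(|z|^{-d})$, where
\[ B_0(x,z) = \frac{c_d}{|z|^{d+1}} \Big( \alpha \cdot \So z - (d+1)\, \frac{z \cdot \So z}{|z|^2}\; \zs \Big) \:. \]
\item[(ii)] If~$X=0$, then~$B(x,y) = B_1(x,z) + o(|z|^{1-d})$, where
\[ B_1(x,z) = \frac{c_d}{4\, |z|^{d+1}}\: \big[ \alpha \cdot \He z,\; \zs \big] \:. \]
\item[(iii)] If~$X=0$ and~$\beta$ is given by~\eqref{confl}, then~$B(x,y) = B_2(x,z) + o(|z|^{2-d})$, where
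\[ B_2(x,z) = \frac{i m\, c_d}{2 r_0\, (d-1)}\; |z|^{1-d}\: \zs \gamma \:. \]
\end{itemize}
\end{Lemma}
\begin{proof} We write~$B = B_\beta + B_X$ according to the two summands in~\eqref{Kdef}. Setting~$p_x = \nabla \beta(x)$, the first summand equals both~$\beta D - \frac{i}{2} \ps$ and~$D \beta + \frac{i}{2} \ps$. By~\eqref{Ekernel}, away from the diagonal the operator~$DP=PD$ has the kernel~$-\partial_\zeta E(0,z) = 2 g'(|z|^2)$. Hence
\begin{align}
B_\beta &= 2 g'\, \big( \beta(x) - \beta(y) \big) - \frac{i}{2} \big( \ps_x E_0 + E_0\, \ps_y \big) \notag \\
&= g' \Big( 2 \beta(x) - 2 \beta(y) - \ps_x \zs - \zs \ps_y \Big) - \frac{im}{2}\: g\, \big( \ps_x - \ps_y \big)\, \gamma \:, \label{Bbeta}
\end{align}
where~$g$ and~$g'$ are evaluated at~$|z|^2$. A Taylor expansion about the midpoint of~$x$ and~$y$ shows that the large bracket equals~$-\frac{1}{2} [\alpha \cdot \He z, \zs] + O(|z|^3)$. The mass term is~$O(|z|^{2-d})$. In view of~\eqref{gode}, this proves~(ii). For the lapse~\eqref{confl}, the large bracket vanishes identically and~$p_x - p_y = -z/r_0$. Since~$|z|^{d-1} g(|z|^2) \rightarrow c_d/(d-1)$, we obtain~(iii).

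The contribution of the shift is
\[ i B_X = \big( X(x) - X(y) \big) \cdot \nabla E_0 + \frac{1}{2} \big( \Div X(x) + \Div X(y) \big) E_0 + \Sigma(x)\, E_0 - E_0\, \Sigma(y) \:. \]
By~\eqref{gode} and~\eqref{gest}, $E_0$ differs from~$\tilde{E} := i c_d\, \zs\, |z|^{-d-1}$ by~$O(|z|^{1-d})$, and the gradients differ by~$O(|z|^{-d})$. Thus
\[ i B_X = \sum_{i,j} z_i\, \partial_i X_j\; \partial_j \tilde{E} + (\Div X)\, \tilde{E} + \big[ \Sigma, \tilde{E} \big] + O\big(|z|^{1-d} \big) \:, \]
where the coefficients are evaluated at~$x$. The trace part of~$\partial_i X_j$ drops out because~$z \cdot \nabla \tilde{E} = -d\, \tilde{E}$. The anti-symmetric part~$\mathsf{A}_{ij}$ drops out because~$[\Sigma, \zs] = -\sum_{i,j} z_i \mathsf{A}_{ij} \alpha_j$. The remaining part gives~$i B_0$. Since~$B_\beta = O(|z|^{1-d})$, this proves~(i).
\end{proof}

\section{Obstructions in the Interior and on the Edge} \label{secobstruct}
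We set~$C_t = e^{itK} C e^{-itK}$, so that~$\omega_C \circ \vartheta_{-t} = \omega_{C_t}$.

\begin{Lemma} \label{lemmacocycle}
Assume that for every~$t$, the state~$\omega_{C_t}$ extends to a normal state on~$\M$ (which is the case if~$\xi$ is implementable). Then~$\delta(t) := C_t - C$ is Hilbert-Schmidt for every~$t$, and~$\|\delta(t)\|_2 \rightarrow 0$ as~$t \rightarrow 0$.
\end{Lemma}
\begin{proof} Since~$\M$ is a factor, the states~$\omega_{C_t}$ and~$\omega_C$ are quasi-equivalent. By~(F1), the operator~$\sqrt{C_t} - \sqrt{C}$ is Hilbert-Schmidt, and consequently so is~$\delta(t)$. Moreover,
\begin{equation} \label{cocycle}
\delta(t+t') = \delta(t) + e^{itK}\, \delta(t')\, e^{-itK} \:.
\end{equation}
Hence the function~$\|\delta(t)\|_2$ is finite, even and subadditive. It is also lower semi-continuous, because~$\delta$ is strongly continuous. By Baire's theorem it is bounded on some interval, and by subadditivity on every compact set. Thus~$\delta$ is locally Bochner integrable in the separable space of Hilbert-Schmidt operators. Integrating~\eqref{cocycle} over~$t' \in [0,1]$ gives
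\[ \delta(t) = \int_t^{t+1} \delta(t')\, dt' - e^{itK} \Big( \int_0^1 \delta(t')\, dt' \Big) e^{-itK} \:, \]
and the right side tends to zero in the Hilbert-Schmidt norm as~$t \rightarrow 0$.
\end{proof}

\begin{Prp} \label{prpobstruct}
Assume the hypothesis of Lemma~\ref{lemmacocycle}. Let~$j \geq 0$, and suppose that
\[ B(x,y) = B_j(x,x-y) + o\big( |x-y|^{j-d} \big) \]
uniformly as~$|x-y| \rightarrow 0$, where~$B_j(x,z)$ is continuous on~$\overline{\Omega} \times (\R^d \setminus \{0\})$ and homogeneous of degree~$j-d$ in~$z$.
\begin{itemize}
\item[(i)] If~$d \geq 2j+2$, then~$B_j(x,.)=0$ for all~$x \in \Omega$.
\item[(ii)] If~$d \geq 2j+1$, then~$B_j(x,.)=0$ for all~$x \in \partial \Omega$.
\end{itemize}
\end{Prp}
\begin{proof} Suppose that~$B_j(x_0, e) \neq 0$ for a point~$x_0 \in \overline{\Omega}$ and a unit vector~$e$. Then there are unit spinors~$u_0$, $v_0$ and constants~$c_0>0$ and~$0<r<1/8$ such that
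\[ \re \big\la u_0, B_j(x,z)\, v_0 \big\ra \geq c_0 \qquad \text{if~$|x-x_0| \leq r$ and~$|z-e| \leq 2r$}\:. \]
We fix a smooth function~$\phi \geq 0$ which is supported in the ball of radius~$r$ and has $L^2$-norm one. In the rest of the proof, constants may depend on these choices. For small~$h>0$ and a point~$w \in \Omega$ with
\[ |w-x_0| \leq \frac{r}{2} \qquad \text{and} \qquad \rho := \dist(w, \partial \Omega) \geq 2h \:, \]
we introduce the unit vectors
\[ u(x) = h^{-\frac{d}{2}}\: \phi \Big( \frac{x-w}{h} - e \Big)\, u_0 \:, \qquad v(x) = h^{-\frac{d}{2}}\: \phi \Big( \frac{x-w}{h} \Big)\, v_0 \:. \]
Both are supported in the ball of radius~$2h$ about~$w$. We denote the right side of~\eqref{Bdef} by~$B[u,v]$. By homogeneity, $\re B[u,v] \geq c_1 h^j$ for all sufficiently small~$h$, with a constant~$c_1>0$ independent of~$w$ and~$h$.

On the ball of radius~$2h$ about~$w$, the first order coefficients of~$K$ are~$O(\rho)$. Hence the propagation speed there is~$O(\rho)$, and~$\|Ku\|, \|Kv\| \lesssim \rho/h$. Let~$\eta>0$ be small and~$|t| \leq \eta h/\rho$. Then~$u_t := e^{-itK} u$ and~$v_t := e^{-itK} v$ are supported in the balls of radius~$h/4$ about~$w+he$ and~$w$, respectively, and
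\[ \|u_t - u\| + \|v_t - v\| \lesssim \eta \:. \]
On the product of these two balls we have~$|B| \lesssim h^{j-d}$, so that the corresponding integral operator has norm~$O(h^j)$. It follows from~\eqref{Bdef} that
\[ \frac{d}{dt}\, \la u, C_t\, v \ra = i B[u_t, v_t] = i B[u,v] + O\big( \eta\, h^j \big) \:. \]
Fixing~$\eta$ sufficiently small, independently of~$w$ and~$h$, we conclude that
\begin{equation} \label{lower}
\big| \la u, \delta(t)\, v \ra \big| \geq \frac{c_1}{2}\: |t|\, h^j \qquad \text{if~$|t| \leq \dfrac{\eta h}{\rho}$} \:.
\end{equation}
For any family of pairs~$(w,h)$ for which the open balls of radius~$2h$ about~$w$ are disjoint, the corresponding vectors~$u$ are orthonormal, and so are the vectors~$v$. Therefore, $\|\delta(t)\|_2^2$ is at least the sum of the squares of the matrix elements in~\eqref{lower}.

In order to prove~(i), let~$x_0 \in \Omega$. For given small~$h$, we can choose of the order of~$h^{-d}$ points~$w$ near~$x_0$ with mutual distance at least~$4h$. For~$t = \eta h/\diam \Omega$ we obtain
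\[ \|\delta(t)\|_2^2 \gtrsim h^{2j+2-d} \:. \]
If~$d \geq 2j+2$, this contradicts Lemma~\ref{lemmacocycle} as~$h \rightarrow 0$.

In order to prove~(ii), let~$x_0 \in \partial \Omega$. For each~$h=10^{-k}$ with~$k \geq k_0$, we choose of the order of~$h^{1-d}$ points~$w$ near~$x_0$ with~$\rho = 4h$ and mutual distance at least~$4h$. The corresponding balls lie in the layer~$2h < \dist(., \partial \Omega) < 6h$, and these layers are disjoint. Now~\eqref{lower} applies on all scales at the \emph{same} time~$t=\eta/4$. Hence
\[ \|\delta(\eta/4)\|_2^2 \gtrsim \sum_{k \geq k_0} 10^{-k\, (2j+1-d)} \:, \]
and this series diverges if~$d \geq 2j+1$.
\end{proof}

\section{Classification of the Modular Vector Fields}
We can now prove our main result.

\begin{Thm} \label{thmmain}
Consider the free Dirac field of mass~$m \geq 0$ in Minkowski space of dimension~$d+1 \geq 2$. Let~$\Omega \subset \R^d$ be open, bounded and connected with smooth boundary. For a boost-like vector field~$\xi$ on~$\Omega$, the following statements are equivalent:
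\begin{itemize}
\item[(i)] $\xi$ is modular.
\item[(ii)] $\xi$ is implementable.
\item[(iii)] $\xi$ is tame in the sense of Definition~\ref{deftame}.
\end{itemize}
\end{Thm}
\begin{proof} The implication from~(iii) to~(i) is Theorem~\ref{thmpositive}, and~(i) obviously implies~(ii). Assume that~(ii) holds. If~$d=1$ there is nothing to prove, so let~$d \geq 2$.

Proposition~\ref{prpobstruct}~(i) with~$j=0$ shows that the function~$B_0$ in Lemma~\ref{lemmacomm} vanishes in~$\Omega$. Its anti-commutator with~$\zs$ is a non-zero multiple of~$z \cdot \So z$, and thus~$\So=0$. Since~$X$ vanishes on~$\partial \Omega$, integration by parts gives
\[ 0 = \int_\Omega |\So|^2 = \frac{1}{2} \int_\Omega |\nabla X|^2 + \Big( \frac{1}{2} - \frac{1}{d} \Big) \int_\Omega (\Div X)^2 \:. \]
Hence~$X=0$, which settles the case~$d=2$.

Next, the commutator~$[\slashed{v}, \zs]$ has the square~$-4\, (|v|^2 |z|^2 - (v \cdot z)^2)$. Therefore, $B_1(x,.)$ vanishes if and only if every~$z$ is an eigenvector of~$\He(x)$, that is, if and only if~$\Ho(x)=0$. If~$d=3$, Proposition~\ref{prpobstruct}~(ii) with~$j=1$ shows that~$\Ho=0$ on~$\partial \Omega$.

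If~$d \geq 4$, Proposition~\ref{prpobstruct}~(i) with~$j=1$ shows that~$\partial_i \partial_k \beta = \lambda\, \delta_{ik}$ in all of~$\Omega$. By the symmetry of the third derivatives, $\lambda$ is constant. It is negative, because~$\beta$ is positive in~$\Omega$ and vanishes on the boundary. Thus~$\beta$ is a negative multiple of~$|x-x_c|^2 - r_0^2$ for suitable~$x_c$ and~$r_0$. The set~$\Omega$ is contained in the corresponding open ball and has no boundary points in this ball, so that it coincides with the ball. The condition~$|\nabla \beta|=1$ on~$\partial \Omega$ gives~\eqref{confl}. Finally, if~$d \geq 5$, Proposition~\ref{prpobstruct}~(ii) with~$j=2$ shows that~$B_2=0$, which means that~$m=0$.
\end{proof} \noindent
The modular group of a faithful normal semi-finite weight also consists of automorphisms of~$\M$, and condition~(ii) is unchanged if the flow parameter is rescaled. Hence if~$\xi$ is not tame, no rescaling of~$\vartheta_t$ is the modular group of any such weight.

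\section{Applications: Four Dimensions and the Observable Algebra} \label{secappl}
In the physical dimension, Theorem~\ref{thmmain} becomes a statement about the shape of the region.

\begin{Corollary} \label{corfour}
Let~$d=3$ and~$m \geq 0$. The region~$\Omega$ admits a modular boost-like vector field if and only if every component of~$\partial \Omega$ is a round sphere. If~$\Omega$ is a ball of radius~$r_0$, then~$\xi$ is modular if and only if~$X=0$ and
\begin{equation} \label{jet}
\beta = \rho - \frac{\rho^2}{2 r_0} + O(\rho^3) \qquad \text{with} \qquad \rho = \dist(., \partial \Omega) \:.
\end{equation}
\end{Corollary}
\begin{proof} On~$\partial \Omega$, the gradient of~$\beta$ is the inner unit normal. Hence the tangential part of~$\He$ is, up to a sign, the second fundamental form of~$\partial \Omega$. Differentiating~$|\nabla \beta|^2=1$ along~$\partial \Omega$, one sees that the mixed components of~$\He$ vanish. If~$\Ho=0$ on~$\partial \Omega$, the boundary is totally umbilic, and a compact connected totally umbilic surface in~$\R^3$ is a round sphere.
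Conversely, if all components are spheres, we choose~$\beta$ near each of them as plus or minus the function~\eqref{confl}, and extend it to a smooth positive function in~$\Omega$.
For a ball, the tangential part of~$\He$ is~$-1/r_0$ times the identity. Thus~$\Ho=0$ on~$\partial \Omega$ if and only if~$\partial_\rho^2 \beta = -1/r_0$ there.
\end{proof} \noindent
For example, on an ellipsoid which is not a ball the conjecture fails for every boost-like vector field. Even on a ball it fails for the seemingly natural lapse which equals the distance to the edge near~$\partial \Omega$. On the other hand, a lapse satisfying~\eqref{jet} can be chosen freely in the interior, and it gives a modular Hamiltonian for every value of the mass.

We finally show that the result is not caused by the fact that the Dirac field itself is not observable. Let~$\A_0 \subset \A$ be the subalgebra fixed by the phase transformations~$\Psi(f) \mapsto e^{i \theta}\, \Psi(f)$, and let~$\M_0 = \pi(\A_0)''$.

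\begin{Corollary}
Theorem~\ref{thmmain} remains valid if in Definition~\ref{defmodular} the algebra~$\M$ is replaced by the observable algebra~$\M_0$.
\end{Corollary}
\begin{proof} If~$\xi$ is tame, the modular group in Theorem~\ref{thmpositive} leaves~$\M_0$ invariant. By the KMS condition, its restriction is the modular group of the restricted state.
Conversely, assume that every~$\vartheta_t$ extends to an automorphism of~$\M_0$. Since~$\omega_C$ is gauge invariant, averaging over the phase defines a normal conditional expectation from~$\M$ to~$\M_0$. Composing it with the extension of~$\vartheta_{-t}$ and with the vacuum state, we obtain a normal state on~$\M$ whose restriction to~$\A$ is~$\omega_{C_t}$. Thus the hypothesis of Lemma~\ref{lemmacocycle} is satisfied, and this is all that was used in the proof of Theorem~\ref{thmmain}.
\end{proof}

\end{document}
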